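\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Kc}{K_{\mathrm c}}
\newcommand{\Kab}{K_{\mathrm{ab}}}
\newcommand{\Ksol}{K_{\mathrm{sol}}}
\newcommand{\Gd}{\Gamma^{\mathrm{div}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\h}{\operatorname{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bb}{\mathbf b}
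\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Abelian and solvable dependent points]
{Abelian and solvable multiplicatively dependent points on curves in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the multiplicatively dependent points, defined over the maximal
abelian extension of a number field, on any curve in $\Gm^n$ that lies in no
proper algebraic subgroup. Ostafe, Sha, Shparlinski and Zannier did this for
curves lying in no translate of such a subgroup. Without their hypothesis the
height is unbounded, and a second kind of infinite family appears, coming from
abelian covers of the line. Under their hypothesis, we extend the description
from the maximal abelian extension to the maximal solvable extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\Gm^n$ be a geometrically irreducible curve over a number field
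$K$. A point of $X$ is \emph{dependent} if some non-trivial character
$x\mapsto x^a=x_1^{a_1}\cdots x_n^{a_n}$ takes the value $1$ there. If $X$ lies
in a proper algebraic subgroup, all its points are dependent. Otherwise the
dependent points form an infinite set of algebraic points. Bombieri, Masser and
Zannier~\cite[Theorem~1]{BMZ} showed that this set has bounded height under the
stronger condition
\begin{equation}\label{T}
\textit{$X$ lies in no translate of a proper algebraic subgroup.}\tag{T}
\end{equation}

Ostafe, Sha, Shparlinski and Zannier~\cite[Theorem~2.1]{OSSZ} used this bound to
study the dependent points over the maximal abelian extension $\Kab$ of $K$.
Under~\eqref{T}, all but finitely many of them are sent to roots of unity by one
of finitely many characters, each of which is a power of a function of degree
one on $X$. They also observed that this fails without~\eqref{T}: the curve of
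genus one
\begin{equation}\label{eq:ex}
x_1=2,\qquad x_3^2=x_2^3+1
\end{equation}
carries the abelian dependent points $(2,2^m,\sqrt{2^{3m}+1})$.

Dropping~\eqref{T} amounts to studying dependence modulo a finitely generated
group. For points with two independent relations this was achieved by
Maurin~\cite{Mau}. For one relation there are finiteness results on rational
curves over a fixed number field, due to B\'erczes, Ostafe, Shparlinski and
Silverman~\cite{BOSS}, to B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and
Sha~\cite{BBGMOS}, and most recently to Sha~\cite{Sha}. Mello~\cite{Mel} has
studied abelian points in higher dimension on the non-anomalous locus, which for
a curve is empty unless~\eqref{T} holds.

In this paper we remove~\eqref{T}, over $\Kab$ and for every number field $K$.
Theorem~\ref{thm:ab} and Corollary~\ref{cor:ab} show that exactly one new
phenomenon occurs, the one visible in~\eqref{eq:ex}: a character may make $X$ an
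abelian cover of the line, possibly after pull-back by an isogeny. In
Theorem~\ref{thm:sol} we keep~\eqref{T} and replace $\Kab$ by the maximal
solvable extension $\Ksol$, thereby describing the dependent points that can be
expressed by radicals.

The argument of~\cite{OSSZ} compares the upper bound of~\cite{BMZ} with a
positive lower bound for the height in $\Kab$. The first bound is false
without~\eqref{T}, and the second is false in $\Ksol$. For
Theorem~\ref{thm:ab} we show that a long relation forces many conjugates of the
point to be very close to one point at infinity of $X$. Quotients of these
conjugates are then very close to roots of unity, and we contradict the product
formula. The hardest case is that of a complex place, because complex
conjugation need not commute with $\Gal(\Kab/K)$. For Theorem~\ref{thm:sol} we
find many multiplicatively independent numbers of small height in a field of
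small degree.

\section{Main results}

Let $U$ be the group of all roots of unity and $\Kc=K(U)$. Let
$\Gamma\subseteq K^*$ be a finitely generated group. We write $\Gamma^j$ for its
subgroup of $j$-th powers, and $\Gd$ for the group of algebraic numbers having a
positive power in $\Gamma$. A character is \emph{primitive} if its exponents are
coprime. A point $P$ is \emph{$\Gamma$-dependent} if $\varphi(P)\in\Gamma$ for a
non-trivial character $\varphi$, or equivalently if $\varphi(P)\in\Gd$ for a
primitive one.

Suppose that $X$ satisfies~\eqref{T}, and let $\varphi$ be primitive. Its
restriction $\varphi_X$ to $X$ is not constant, so we can write
\[
\varphi_X=\eta_\varphi^{\,k},\qquad \eta_\varphi\in\Qb(X),
\]
with $k$ maximal. Preimages under $\eta_\varphi$ are taken in the smooth locus
of $X$. Let $F_\varphi$ be the field generated over $\Qb$ by the roots of all
orders of $\varphi_X$, and let $\cG_\varphi$ be the group of the Galois closure
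of $F_\varphi\,\Qb(X)$ over $F_\varphi$. Thus $\cG_\varphi$ is the part of the
monodromy group of $\varphi_X$ that survives pull-back by all isogenies of
$\Gm$. We put
\[
\Phi_X=\{\varphi:\ \cG_\varphi\text{ is trivial}\},\qquad
\Psi_X=\{\varphi:\ \cG_\varphi\text{ is abelian}\}.
\]
By Lemma~\ref{lem:geom} below, $\varphi\in\Phi_X$ means that
$\deg\eta_\varphi=1$, so $\Phi_X$ is the set introduced in~\cite{OSSZ}.

\begin{thm}\label{thm:ab}
Let $X$ satisfy~\eqref{T}, and let $\Gamma\subseteq K^*$ be finitely generated.
Then $\Psi_X$ is finite. The set of $\Gamma$-dependent points in $X(\Kab)$ is
the union of a finite set and of finitely many sets of the two kinds
\[
\eta_\varphi^{-1}(\alpha U\Gamma)\quad(\varphi\in\Phi_X),\qquad\qquad
\eta_\varphi^{-1}(\alpha\Gamma^j)\quad(\varphi\in\Psi_X),
\]
where $\alpha\in\Gd$ and $j\ge1$.
\end{thm}

Now assume only that $X$ lies in no proper algebraic subgroup. The characters
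that are constant on $X$ form a direct summand of $\Z^n$. After a monomial
change of coordinates we therefore have
\begin{equation}\label{eq:split}
X=X_0\times\{(\gamma_1,\dots,\gamma_r)\},
\end{equation}
where $X_0\subseteq\Gm^{n-r}$ satisfies~\eqref{T} and
$\gamma_1,\dots,\gamma_r\in K^*$ are multiplicatively independent.

\begin{cor}\label{cor:ab}
Let $X$ lie in no proper algebraic subgroup, and write it as
in~\eqref{eq:split}. The dependent points in $X(\Kab)$ are described by
Theorem~\ref{thm:ab}, applied to $X_0$ and
$\Gamma=\langle\gamma_1,\dots,\gamma_r\rangle$. If $r\ge1$, then
$X(L_{\mathrm{ab}})$ has finitely many dependent points for every number field
$L\supseteq K$ if and only if $\Psi_{X_0}$ is empty.
\end{cor}

\begin{rem}[\textit{Positive genus}]
If the genus is positive, only families of the second kind occur. The abelian
dependent points then have bounded degree over $\Q$. This applies
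to~\eqref{eq:ex}.
\end{rem}

\begin{rem}[\textit{The trivial group}]
For $\Gamma=\{1\}$ the families of the second kind are finite. What remains are
the sets $\varphi_X^{-1}(U)$ for those $\varphi\in\Phi_X$ whose $\eta_\varphi$
is defined over $\Kab$. This is~\cite[Theorem~2.1]{OSSZ} with a small
correction, since the arXiv version of that theorem has $\Kc$ in the last
condition. To see the difference, take $K=\Q(i)$ and the curve
$x_1=(2+i)(x_2+1)^2$. The dependent points $(\zeta^2,\zeta/\sqrt{2+i}-1)$ with
$\zeta\in U$ are defined over $\Kab$ but not over $\Kc$.
\end{rem}

For solvable points, let $\Sigma_X$ be the set of primitive characters $\varphi$
such that the Galois closure of $K(X)/K(\varphi_X)$ has a solvable group.

\begin{thm}\label{thm:sol}
Let $X$ satisfy~\eqref{T}. Then $\Sigma_X$ is finite, and the dependent points
in $X(\Ksol)$ are the points of $\bigcup_{\varphi\in\Sigma_X}\varphi_X^{-1}(U)$
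together with finitely many others.
\end{thm}

\begin{example}
Let $X$ be the line $x_1+x_2=1$. A primitive character $\varphi=x_1^ax_2^b$ has
$\eta_\varphi=\varphi_X$, of degree $d=\max(|a|,|b|,|a+b|)$. For $d\ge2$ its
monodromy group is generated by a $d$-cycle and a transposition whose product
has two cycles of coprime lengths, so it is the symmetric group $S_d$. Together
with~\eqref{eq:degbound} below, this shows that $\Phi_X$, $\Psi_X$ and
$\Sigma_X$ are given by $d=1$, $d\le2$ and $d\le4$ respectively. In particular,
the equations $x^a(1-x)^b=\zeta$ with $\gcd(a,b)=1$, $d\ge5$ and $\zeta\in U$
have, all together, only finitely many solutions expressible by radicals.
\end{example}

One ingredient of Theorem~\ref{thm:ab} is the following result of Hilbert
irreducibility type. Its point is the uniformity in $\gamma$.

\begin{thm}\label{thm:hit}
Let $R\in K[\theta,y]$ be monic in $y$ of degree $d\ge2$, and suppose that
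$R(\theta^j,y)$ is absolutely irreducible for every $j\ge1$. Let
$\Gamma\subseteq K^*$ be finitely generated. Then there are only finitely many
$\zeta\in U$ such that $R(\zeta\gamma,y)$ has a root in $\Kab$ for some
$\gamma\in\Gamma$.
\end{thm}

\section{Proofs}

\subsection{Notation and tools}

We write $\h$ for the absolute logarithmic Weil height, the height of a point of
$\Gm^n$ being the sum of the heights of its coordinates; see~\cite{BG}. The
constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $X$, $K$, $\Gamma$ and
other fixed data. When we work with an infinite sequence, limits refer to that
sequence, and we freely pass to subsequences. Replacing $K$ by a finite
extension only enlarges $\Kab$.

The \emph{cusps} of $X$ are the zeros and poles of $x_1,\dots,x_n$ on the smooth
projective model $\widetilde X$. For a finite set $S$ of places of $K$
containing the infinite ones, $O_S^*$ is the group of $S$-units. We extend each
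place $v$ of $K$ to $\Qb$, with $|\cdot|_v$ restricting to a standard absolute
value of $\Q$. Galois groups carry their Haar probability measure $\mu$. We use
Liouville's inequality in the following form: if $\beta\in\Qb^*$ and
$|\sigma\beta|_v\le r\le1$ on a subset of $\Gal(\Qb/K)$ of measure $p$, then
\begin{equation}\label{eq:liou}
p\log(1/r)\le[K:\Q]\,\h(\beta).
\end{equation}

The following known results are used more than once or at key points. Others
are stated where they are needed.

\begin{enumerate}
\item[(A)] If $X$ satisfies~\eqref{T} and $\Gamma_1\subseteq\Qb^*$ is finitely
generated, there are only finitely many points of $X(\Qb)$ at which two
independent characters take values in $\Gamma_1^{\mathrm{div}}$. This is
Maurin's theorem~\cite[Th\'eor\`eme~1.2]{Mau} for the product of $X$ with a
point whose coordinates form a basis of $\Gamma_1$ modulo torsion.
\item[(B)] We have $\h(\beta)\gg1$ for $\beta\in\Kab^*\setminus U$, by Amoroso
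and Zannier~\cite{AZ}.
\item[(C)] Let $Y\to\Gm^k$ be a dominant map of finite degree $d$ over $\Kc$
whose pull-backs by all power maps are geometrically irreducible. Outside a
proper closed subset of $\Gm^k$, every point of $Y$ above a torsion point has
degree $d$ over $\Kc$; see~\cite{DZ} and~\cite[Theorem~2.1]{Zan}.
\item[(D)] An affine curve with infinitely many $S$-integral points over $K$ has
genus zero and at most two points at infinity (Siegel). One with infinitely many
$S$-integral points of degree at most $d$ has at most $2d$ points at infinity;
see~\cite[Theorem~1.3]{Lev}.
\end{enumerate}

\subsection{Three lemmas}

The first lemma is a form of Schinzel's theorem on abelian binomials~\cite{Sch}.

\begin{lem}\label{lem:rad}
The group $\Gd\cap\Kab$ is a finite union of cosets of $U\Gamma$.
\end{lem}

\begin{proof}
Let $\alpha\in\Kab$ with $\alpha^N\in\Gamma$. Suppose that
$\tau\in\Gal(\Kab/K)$ acts on the $N$-th roots of unity by the exponent $a$. For
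every $\sigma$ we have
$(\alpha^{\tau-a})^{\sigma-1}=(\alpha^{\sigma-1})^{\tau-a}=1$, so
$\alpha^{a-1}\in UK^*$. The greatest common divisor of $N$ and all these $a-1$
divides $w=|U\cap K|$. Hence $\alpha^w\in U(K^*\cap\Gd)$. The group $K^*\cap\Gd$
consists of $S$-units for a suitable $S$. So $(\Gd\cap\Kab)/U$ is finitely
generated, and its quotient by the image of $\Gamma$, being torsion, is finite.
\end{proof}

\begin{lem}\label{lem:geom}
Let $X$ satisfy~\eqref{T}, let $\varphi$ be primitive, and put
$\eta=\eta_\varphi$ and $d=\deg\eta$. Then $\eta$ is a constant multiple of a
function in $K(X)$, and $[F_\varphi\Qb(X):F_\varphi]=d$. The exponent $k$ in
$\varphi_X=\eta^k$ is bounded independently of $\varphi$, and $\Psi_X$ is
finite.
\end{lem}

\begin{proof}
The divisor of $\eta$ is defined over $K$, which gives the first claim. As
$\eta$ is not a proper power, $T^j-\eta$ is irreducible over $\Qb(X)$ for all
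$j$, which gives the second. By~\eqref{T}, the map $a\mapsto\dv(x^a)$ embeds
$\Z^n$ in the group of divisors supported on the cusps. In the finitely
generated cokernel, $\dv\eta$ has order exactly $k$. So $k$ is bounded.

Let $\varphi\in\Psi_X$ and $d\ge2$. The cover $\eta$ becomes Galois after
pull-back by an isogeny. Hence, in each fibre over a point of $\Gm$, all
ramification indices are equal. One such fibre is ramified, since otherwise
$\Qb(X)\subseteq F_\varphi$. It accounts for at least $d/2$ zeros of the
differential $\mathrm d\eta/\eta$. If $\widetilde X$ has genus $g_X$ and $s_X$
cusps, we get
\begin{equation}\label{eq:degbound}
d\le2(2g_X-2+s_X).
\end{equation}
Thus $\deg\varphi_X=kd$ is bounded on $\Psi_X$, and $\Psi_X$ is finite.
\end{proof}

For subspaces $V,W$ of a field extension, $VW$ denotes the span of all products.

\begin{lem}\label{lem:kneser}
Let $L/F$ be a finite extension in characteristic zero, and let $W\ni1$ be an
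$F$-subspace that generates $L$ as a field. Then $W^j=L$ whenever
$j\ge2[L:F]/\dim W$.
\end{lem}

\begin{proof}
The linear Kneser theorem of Hou, Leung and Xiang~\cite{HLX} states that
non-zero subspaces satisfy $\dim V_1V_2\ge\dim V_1+\dim V_2-\dim F'$, where
$F'=\{x\in L:xV_1V_2\subseteq V_1V_2\}$ is the stabiliser field of $V_1V_2$.
Let $F'$ now be the stabiliser of $W^j$. If $W\subseteq F'$, then $F'=L$ and
$W^j=L$. Otherwise $V=WF'$ has $\dim V\ge2\dim F'$. Each $V^i$ with $i\le j$ has
stabiliser $F'$, since $V^j=W^j$. So $\dim V^{i+1}\ge\dim V^i+\frac12\dim V$ for
$i<j$. This gives $\dim W^j\ge\frac12(j+1)\dim W>[L:F]$, which is absurd.
\end{proof}

\subsection{Finiteness of the set of characters}

The main work for Theorem~\ref{thm:ab} lies in the next statement.

\begin{prop}\label{prop:fin}
Let $X$ satisfy~\eqref{T}. There is no infinite sequence of pairs $(P,\varphi)$,
with pairwise distinct points $P\in X(\Kab)$ and pairwise distinct primitive
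characters $\varphi$, such that $\varphi(P)\in U O_S^*$.
\end{prop}

Suppose that there is such a sequence. We may assume that the points are smooth,
and we write
\[
\varphi=x^a,\qquad \varphi(P)=\zeta\gamma,\qquad \zeta\in U,\quad\gamma\in O_S^*.
\]
Steps~(I)--(III) produce a place at which many conjugates of $P$ are close to a
cusp. Step~(IV) gives a contradiction if this place is finite, and Steps~(V)
and~(VI) give one if it is infinite.

\medskip
{\it Step~(I)}: Reducing to integral points.

A reduction of this kind is used in~\cite{BBGMOS,Sha}. We may assume that the
support of $\dv\varphi_X$ is a fixed set. Project $X$ to the quotient torus
whose characters are those with divisor supported in this set. The projection
has finite fibres on $X$, and the image satisfies~\eqref{T}. Replacing $X$ by
the closure of the image, we may assume that $\ord_Q\varphi\ne0$ at every cusp
$Q$. We enlarge $K$ so that it is Galois over $\Q$ and the cusps are rational.

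We also enlarge $S$ so that $\widetilde X$, the cusps and the $x_i$ have good
reduction outside $S$. For a place $w$ not above $S$, the vector
$(\log|x_i(P)|_w)_i$ is then a real multiple of $(\ord_Qx_i)_i$ for some cusp
$Q$. Since $|\varphi(P)|_w=1$, this vector is zero. So $P$ is $S$-integral with
respect to the cusps.

\medskip
{\it Step~(II)}: Proving that $D=[K(P):K]$ tends to infinity.

Suppose that $D\le d$ along a subsequence. Then $\zeta$ has bounded degree, and
after enlarging $K$ we have $\varphi(P)\in O_S^*$. Fix a prime $\ell>2d$, large
in terms of $d$ and $X$. We may assume that $a\equiv a_0\pmod\ell$ for a fixed
primitive $a_0$, and we put $\psi=x^{a_0}$. By Lemma~\ref{lem:geom}, adjoining
$\psi^{1/\ell}$ defines a geometrically irreducible cyclic cover
$Y\to\widetilde X$ of degree $\ell$. Adjoin to $K$ the $\ell$-th roots of all
elements of $O_S^*$; this is a finite extension. Then $\psi(P)$ is an $\ell$-th
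power in $K(P)$, so $P$ lifts to a point $\widetilde P\in Y(K(P))$. By~(D), at
most $2d$ points of $Y$ lie above the cusps. So every cusp is totally ramified,
that is,
\begin{equation}\label{eq:ell}
\ell\nmid\ord_Q\varphi\qquad\text{for every cusp }Q.
\end{equation}

We now use an argument of Abramovich--Harris~\cite{AH} and Frey~\cite{Frey}. Let
$O_P$ be the sum of the conjugates of $\widetilde P$ over $K$. We may assume
that these divisors are pairwise disjoint and have the same degree. By Faltings'
theorem~\cite{Fal}, the rational points of a subvariety of an abelian variety
lie in finitely many translates of abelian subvarieties contained in it. So we
may assume that all the classes $[O_P]$ lie in one such translate, consisting of
effective classes. For two points $P\ne P'$ of the sequence, the class
$2[O_P]-[O_{P'}]$ is then effective. Hence some $f\in K(Y)^*$ has
$\dv f\ge O_{P'}-2O_P$. This $f$ is non-constant and has degree at most $2d$. As
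it is defined over $K$, its set of poles is exactly the support of $O_P$.

Let $F\subseteq\Qb(Y)$ be the field generated by all functions of degree at most
$2d$. It has index at most $2d$, and it is generated by at most $2d$ such
functions. By Castelnuovo's inequality its genus is bounded in terms of $d$. The
group of the cover acts on $F$, faithfully because $\ell>2d$, and it fixes a
place. For large $\ell$ this forces the genus to be zero. So $F=\Qb(t)$, where a
generator of the group multiplies $t$ by a primitive $\ell$-th root of unity.

The function $g=t^\ell$ lies in $\Qb(X)$ and has degree at most $2d$ on
$\widetilde X$. By Kummer theory, $g/\psi^j$ is an $\ell$-th power in $\Qb(X)$
for some $j$ prime to $\ell$. Thus $\dv g\equiv j\dv\varphi_X\pmod\ell$, and
by~\eqref{eq:ell} the zeros and poles of $g$ are exactly the cusps. The support
of $O_P$ is a union of fibres of $t$, and each fibre of $t$ maps onto a fibre of
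$g$. So the fibre of $g$ through $P$ consists of conjugates of $P$, and
$\varphi$ is constant on it.

The norm of $x_i$ from $\Qb(X)$ to $\Qb(g)$ has the form $c_ig^{k_i}$. The norm
of $\varphi_X$ is therefore $c^ag^k$, where $k=\sum_{g(Q)=0}\ord_Q\varphi$. We
have $jk\equiv\deg g\not\equiv0\pmod\ell$, so $k\ne0$. Evaluating the norm at
$g(P)$ gives
\[
c^ag(P)^k=\varphi(P)^{\deg g}.
\]
Hence $\varphi(P)$ and $g(P)$ lie in the division group of a fixed finitely
generated group. With at most two exceptions for $\varphi$, the functions
$\varphi_X$ and $g$ are multiplicatively independent modulo constants. This
contradicts~(A) for the image of $X$ under a basis, modulo constants, of the
group generated by $x_1,\dots,x_n,g$.

\medskip
{\it Step~(III)}: Finding small characters and a nearby cusp.

Choose a cusp $Q$ with $|\ord_Q\varphi|$ maximal. We may assume that $Q$ is
fixed and, inverting $\varphi$ if necessary, that $m=\ord_Q\varphi>0$. Writing
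$|\cdot|$ for the maximum norm, we have $m\asymp|a|\to\infty$. Let $\nu$ be the
linear form with $\nu(b)=\ord_Qx^b$, and put
\[
b'=b-\frac{\nu(b)}m\,a\qquad(b\in\Z^n).
\]
Put $H=\h(P)$. If $z\in\Gm^n$ is a quotient of two conjugates of $P$ over $K$,
then $z^a\in U$. So at every place $w$,
\begin{equation}\label{eq:small}
\log|z^b|_w=\sum_i b_i'\log|x_i(z)|_w,
\qquad\text{whence}\qquad \h(z^b)\ll|b'|H.
\end{equation}

For small $\varepsilon>0$ let
\[
B(\varepsilon)=\{b\in\Z^n:\ 0\le\nu(b)<m,\ |b'|\le\varepsilon\}.
\]
The form $\nu$ maps $B(\varepsilon)$ bijectively onto the set of integers
$0\le i<m$ for which $ia/m$ is within $\varepsilon$ of $\Z^n$. The box principle
in $\R^n/\Z^n$ gives
\begin{equation}\label{eq:box}
|B(\varepsilon)|\ge(\varepsilon/2)^nm.
\end{equation}
Choose a non-zero $b_0\in B(4m^{-1/n})$ and put $\chi=x^{b_0}$. As $a$ is
primitive and $0<\nu(b_0)<m$, we have $b_0'\ne0$, so $\chi$ and $\varphi$ are
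independent. If $\chi(\sigma P/P)\in U$ for all $\sigma$, then a power of
$\chi(P)$ lies in $O_S^*$ by Step~(I). By~(A) this happens only finitely often.
Otherwise (B) and~\eqref{eq:small} give
\begin{equation}\label{eq:H}
H\gg m^{1/n}.
\end{equation}

Fix a local parameter $s\in K(X)$ at $Q$. For $v\in S$, on a small closed
$v$-adic disc around $Q$ with coordinate $s$, we have
\[
x_i=c_is^{\ord_Qx_i}\exp f_i(s),\qquad c_i\in K^*,\quad f_i\in sK[[s]].
\]
For $y\in\Q^n$ put $f_y=\sum y_if_i$. By~\eqref{T}, the series
\[
f=f_{b_0'}
\]
is not constant. Note that it lies in a fixed space of finite dimension.

Let $G=\Gal(\Kc(P)/K)$, an abelian group. For $\sigma\in G$ put
$\lambda_v(\sigma)=-\log|s(\sigma P)|_v$ if $\sigma P$ lies in the disc, and
$\lambda_v(\sigma)=0$ otherwise. The height of $P$ relative to the ample divisor
$Q$ is $\gg H$, and $P$ is $S$-integral. So $\int\lambda_v\,d\mu\gg H$ for some
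$v\in S$, which we may take to be fixed. On the disc,
$m\lambda_v(\sigma)=-\log|\gamma|_v+O(m)$. Since $\h(\gamma)\ll mH$, we also
have $\lambda_v\ll H$ everywhere. Thus there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:E}
E=\{\sigma\in G:\ \lambda_v(\sigma)\ge\kappa H\}
\qquad\text{satisfies}\qquad\mu(E)\ge\kappa.
\end{equation}

\medskip
{\it Step~(IV)}: Excluding a finite place.

Let $v$ lie above the prime $p$. Suppose that $\sigma,\sigma\tau\in E$, and put
$s_1=s(\sigma P)$, $s_2=s(\sigma\tau P)$ and $u=\chi(\tau P/P)$. We have
$|1/m|_v\le m\ll H^n$, so all exponentials below converge. Since
$\varphi(\sigma\tau P/\sigma P)\in U$, the number
$(s_2/s_1)\exp(f_{a/m}(s_2)-f_{a/m}(s_1))$ is a root of unity. Hence
\begin{equation}\label{eq:padic}
\sigma u\in U\exp\bigl(f(s_2)-f(s_1)\bigr),\qquad
|f(s_2)-f(s_1)|_v\le e^{-\kappa H/2}.
\end{equation}

By Weierstrass preparation, the non-zero members of a finite-dimensional space
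of analytic functions on a closed disc have boundedly many zeros. So $f$ takes
each value $O(1)$ times. The pairs $(\sigma,\tau)$ as above with
$f(s_1)\ne f(s_2)$ thus have measure at least $\kappa^2-O(1/D)$. Choose $\tau$
for which the corresponding $\sigma$ have measure $\gg1$. Then
$u\notin U$ by~\eqref{eq:padic}.

The image of $\Gal(\overline{K_v}/K_v)$ in $\Gal(\Q_p(U)/\Q_p)$ is open. So
there are fixed integers $q_1,q_2\ge2$ and
$\sigma_0\in\Gal(\overline{K_v}/K_v)$ such that $\sigma_0$ acts by the exponent
$q_1$ on roots of unity of order prime to $p$, and by $q_2$ on those of
$p$-power order. The operator $\Theta=(\sigma_0-q_1)(\sigma_0-q_2)$ kills $U$.
As $\sigma_0$ preserves heights, $\beta=u^\Theta$ is not a root of unity. As
$G$ is abelian, \eqref{eq:padic} gives
\[
|\sigma\beta-1|_v=|(\sigma u)^\Theta-1|_v\le e^{-\kappa H/2}
\]
on a set of measure $\gg1$. Now~\eqref{eq:liou} and~\eqref{eq:small} yield
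$H\ll m^{-1/n}H+1$, a contradiction.

\medskip
{\it Step~(V)}: Bounding a rank from below at an infinite place.

From now on $v$ is infinite, and we use it to embed $\Qb$ in $\C$. Since $a/m$
is bounded, $t=s\exp f_{a/m}(s)$ is a coordinate on a fixed smaller disc. There
\begin{equation}\label{eq:t}
x^b=c^b\,t^{\nu(b)}\exp f_{b'},\qquad\text{and in particular}\qquad
\varphi=c^at^m.
\end{equation}
So $r=|t(\sigma P)|$ is the same for all $\sigma\in E$, and
$r\ll e^{-\kappa H}$.

Regard $f$ as a function of $t$. Its order of vanishing at $0$ is at most a
constant $N_0$. Let $U_0$ be the set of roots of unity of order at most $N_0$.
We claim that
\begin{equation}\label{eq:val}
\begin{gathered}
\text{on $|t|=r$, the functions $\operatorname{Re}f(t)$ and
$f(\omega t)-f(t)$,}\\
\text{where $\omega\in U\setminus U_0$, take each value $O(1)$ times.}
\end{gathered}
\end{equation}
Indeed, these functions are harmonic and non-constant on the disc. So they are
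non-constant and real-analytic on the circle, and their level sets there are
finite. These level sets belong to one globally subanalytic family, whose
parameters are $a/m$, $b_0'$, $r$, $\omega$ and the value, all of them bounded.
The finite members of such a family have bounded cardinality~\cite{vdD}.

Let $A=\Gal(\Kc(P)/\Kc)$. The conjugates of $P$ under $A$ lie in one fibre of
$\varphi_X$, so $|A|\ll\min(m,D)$. If $\tau\in A$ and $\sigma,\sigma\tau\in E$,
then
\[
\omega(\sigma,\tau)=t(\sigma\tau P)/t(\sigma P)
\]
is an $m$-th root of unity. Let $p(\tau,\omega)$ be the measure of the set of
$\sigma$ for which $\omega(\sigma,\tau)$ is defined and equals $\omega$. Below,
sums over $\omega$ run over the $m$-th roots of unity. Since
$\omega(\sigma,\cdot)$ is injective,
\begin{equation}\label{eq:marg}
\sum_\omega p(\tau,\omega)\le1,\qquad\sum_{\tau\in A}p(\tau,\omega)\le1.
\end{equation}
We next show that
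\begin{equation}\label{eq:p}
p(\tau,\omega)\ll\delta:=m^{-1/(2n)}+D^{-1}\qquad\text{for }\omega\notin U_0.
\end{equation}
Let $E'$ be the set that defines $p=p(\tau,\omega)$, and put
$u=\chi(\tau P/P)$. For $\sigma\in E'$ and $t=t(\sigma P)$,
\[
\sigma u=\omega^{\nu(b_0)}\exp\bigl(f(\omega t)-f(t)\bigr)
=\omega^{\nu(b_0)}+O(r).
\]
By~\eqref{eq:val}, each value of $\sigma u$ is taken on a part of $E'$ of
measure $O(1/D)$. So either $p\ll1/D$, or there is $\rho\in G$ with
$\rho u\ne u$ such that $\sigma,\sigma\rho\in E'$ for a set of $\sigma$ of
measure at least $p^2/2$. In the second case we apply~\eqref{eq:liou} to
$\rho u-u$. By~\eqref{eq:small} and~\eqref{eq:H} we get
$p^2H\ll\h(u)+1\ll m^{-1/n}H$. This proves~\eqref{eq:p}.

Fix a small $\varepsilon>0$ and put $B=B(\varepsilon)$. \emph{For the rest of
the proof the implied constants are independent of $\varepsilon$}, and the
estimates hold for all sufficiently late terms of the sequence. Put
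\[
\Lambda(\omega)=\Bigl|\frac1{|B|}\sum_{b\in B}\omega^{\nu(b)}\Bigr|^2,\qquad
q(\tau)=\sum_{\omega_1,\omega_2}p(\tau,\omega_1)p(\tau,\omega_2)
\Lambda(\omega_1/\omega_2).
\]
We have $\Lambda\le1$, and
$\sum_\omega\Lambda(\omega)=m/|B|\ll\varepsilon^{-n}$ by Parseval's identity
and~\eqref{eq:box}. Separating the terms with $\omega_1\in U_0$ and
using~\eqref{eq:p} on the others, we find
\[
q(\tau)\le\sum_{\omega\in U_0}p(\tau,\omega)+O(\varepsilon^{-n}\delta).
\]
Take $k=2n+1$, so that $|A|\delta^k\to0$. Then~\eqref{eq:marg} gives
\begin{equation}\label{eq:q}
\sum_{\tau\in A}q(\tau)^k\ll|U_0|+\varepsilon^{-nk}|A|\delta^k\ll1.
\end{equation}

For a tuple $(\sigma_1,\rho_1,\dots,\sigma_k,\rho_k)\in G^{2k}$, put
$z_i=\sigma_iP/\rho_iP$ and consider the vector
\[
\bz=\bigl(z_1^{b_1}\cdots z_k^{b_k}\bigr)_{\bb=(b_1,\dots,b_k)\in B^k}.
\]
We give $\C^{B^k}$ the Hermitian product defined by averaging over $B^k$. Call
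$\sigma\in G$ \emph{good} if all $\sigma\sigma_i$ and $\sigma\rho_i$ lie in $E$.
For good $\sigma$, every coordinate of $\sigma\bz$ has modulus $1+O(r)$,
by~\eqref{eq:t}. If $\tau\in A$ and $\sigma\tau$ is also good, then
\[
|\langle\sigma\tau\bz,\sigma\bz\rangle|^2
=\prod_{i=1}^k\Lambda\Bigl(\frac{\omega(\sigma\sigma_i,\tau)}
{\omega(\sigma\rho_i,\tau)}\Bigr)+O(r).
\]
We attach to the tuple the two numbers
\begin{align*}
I&=\mu\{\sigma\text{ good}:\ |\chi(\sigma z_1)|\ne1\},\\
J&=\sum_{\tau\in A}\ \int_{\sigma,\,\sigma\tau\text{ good}}
|\langle\sigma\tau\bz,\sigma\bz\rangle|^2\,d\mu(\sigma),
\end{align*}
and we average over all tuples. For each fixed $\sigma$, the elements
$\sigma\sigma_i$ and $\sigma\rho_i$ are independent and uniformly distributed.
So the mean of $J$ is $\sum_\tau q(\tau)^k+O(|A|r)\ll1$. The mean of $I$ is at
least $\kappa^{2k}-O(1/D)$, by~\eqref{eq:val} for $\operatorname{Re}f$. Since
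$I\le1$, we have $I\gg1$ on a set of tuples of measure $\gg1$. We can therefore
fix a tuple with
\begin{equation}\label{eq:IJ}
I\gg1,\qquad J\ll1.
\end{equation}

Let $W$ be the $\Kc$-span of the coordinates of $\bz$. For every $\sigma\in G$,
the vectors $\sigma\tau\bz$ with $\tau\in A$ span a complex space of dimension
$\dim W$. Let $M_\sigma$ be the Gram matrix of those for which $\sigma\tau$ is
good. Its rank is at most $\dim W$, so
$(\operatorname{tr}M_\sigma)^2\le\dim W\cdot\operatorname{tr}(M_\sigma^2)$. The
integral of $\operatorname{tr}M_\sigma$ is at least $|A|I/2$, and that of
$\operatorname{tr}(M_\sigma^2)$ equals $|A|J$. The Cauchy--Schwarz inequality
and~\eqref{eq:IJ} now give
\begin{equation}\label{eq:rank}
\dim W\ge\frac{|A|I^2}{4J}\gg|A|.
\end{equation}

\medskip
{\it Step~(VI)}: Excluding an infinite place.

Let $\mathcal O$ be the set of conjugates of $\bz$ over $\Kc$. For a vector
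$\bx=(x_\bb)$ put $\bx^*=(1/\overline{x_\bb})$. As $K$ is Galois over $\Q$,
complex conjugation preserves $\Kc$, and on $\Kc$ it commutes with
$\Gal(\Kc/K)$. Hence $\mathcal O^*$ is also a Galois orbit over $\Kc$, and
\begin{equation}\label{eq:star}
\rho(\mathcal O^*)=(\rho\mathcal O)^*\qquad\text{for }\rho\in\Gal(\Qb/K).
\end{equation}

We use Laurent polynomials in the variables $x_\bb$, the degree of a monomial
being the sum of the absolute values of its exponents. By
Lemma~\ref{lem:kneser} and~\eqref{eq:rank}, there is $j\ll1$ such that the
monomials of degree at most $j$ in $\bz$ span $\Kc(\bz)$. So the monomials of
degree at most $j$ span the space of functions on $\mathcal O$, and by symmetry
also that on $\mathcal O^*$. The ideal of $\mathcal O$ is generated in degree at
most $j+1$, because the relations of this degree reduce any monomial to degree
at most $j$. If $\mathcal O^*\ne\mathcal O$, some generator defined over $\Kc$
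vanishes nowhere on $\mathcal O^*$. In either case, the monomials of degree at
most $2j+1$ span the space of functions on $Z=\mathcal O\cup\mathcal O^*$. We
choose a set $\mathcal M$ of $|Z|$ such monomials with
\[
\Delta=\det\bigl(M(\bx)\bigr)_{\bx\in Z,\,M\in\mathcal M}\ne0.
\]

At each place $w$ of a number field containing the entries, we bound the entries
in the row of $\bx$ by
\[
\exp\Bigl((2j+1)\max_\bb\bigl|\log|x_\bb|_w\bigr|\Bigr)\ge1.
\]
Every $\bx\in Z$ is conjugate over $\Q$ to $\bz$ or to its coordinatewise
inverse. By~\eqref{eq:small}, the resulting upper bounds for $\log|\Delta|_w$,
summed with the weights of the product formula, total
$O\bigl(|Z|(\varepsilon H+\log|Z|)\bigr)$.

At the places above $v$ we can do better. Let $\rho\in\Gal(\Qb/K)$ restrict to
$\sigma\in G$. By~\eqref{eq:star}, the rows of $\rho\Delta$ are indexed by
$\sigma\mathcal O\cup(\sigma\mathcal O)^*$. Let $N(\sigma)$ be the number of
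$\bx\in\sigma\mathcal O$ such that $\bx\ne\bx^*$ and $\bx=\sigma\tau\bz$ for
some $\tau\in A$ with $\sigma\tau$ good. Since $\chi(z_1)$ is a coordinate of
$\bz$, we have
\[
\int N\,d\mu\ge I|\mathcal O|\gg|Z|.
\]
For each such $\bx$, the rows of $\bx$ and $\bx^*$ differ by $O(r)$ in every
entry. There are at least $N(\sigma)/2$ disjoint pairs $\{\bx,\bx^*\}$.
Subtracting one row from the other in each pair lowers our bound for
$\log|\rho\Delta|$ by at least $\frac12N(\sigma)(\kappa H-O(1))$. The product
formula therefore gives
\[
H\ll\varepsilon H+\log|Z|.
\]
But $|Z|\ll m\ll H^n$, and the implied constant is independent of
$\varepsilon$. For small $\varepsilon$ this is a contradiction, and
Proposition~\ref{prop:fin} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:hit}}

Replace $\theta$ by a suitable power $\theta^e$, replace $\Gamma$ by the group
of its $e$-th roots, and enlarge $K$. We may then assume that $K$ is Galois over
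$\Q$ and that the roots of $R$ are power series $Y_1,\dots,Y_d\in K[[\theta]]$.
They converge near $0$ at every place. Suppose that
\[
R(\zeta\gamma,y)=0,\qquad y\in\Kab,\quad\gamma\in\Gamma,
\]
along a sequence of distinct $\zeta\in U$. Put $G=\Gal(\Kab/K)$.

If $\gamma$ is constant, we argue as in~\cite{OSSZ}. The pairs
$(\zeta,\sigma\zeta)$ with $\sigma\in G$ are Zariski dense in $\Gm^2$, because
the degree of $\zeta$ tends to infinity. By~(C) for the cover
$R(\xi_1\gamma,y_1)=R(\xi_2\gamma,y_2)=0$, some pair has
$[\Kc(y,\sigma y):\Kc]=d^2$. This is impossible, since $\sigma y\in K(y)$.

So we may assume that $\h(\gamma)\to\infty$, and that
$-\log|\gamma|_v\gg\h(\gamma)$ at a fixed place $v$. Note that
$\h(y)\ll\h(\gamma)$. We use an auxiliary function, as in Runge's method
(see~\cite{Bom}), evaluated at many conjugates of $y$ at once. Fix a large
integer $k$ with $d^k>dk^4$. In both cases below we construct
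$\beta\in\Kab^*$ such that
\begin{equation}\label{eq:beta}
\h(\beta)\ll k\h(\gamma)+O_k(1),\qquad
|\rho\beta|_v\ll_k|\gamma|_v^{k^2},
\end{equation}
the second bound holding for $\rho$ in a subset of $G$ of measure at least
$1/d$. Then~\eqref{eq:liou} gives $k^2\h(\gamma)\ll k\h(\gamma)+O_k(1)$, which
is false for large $k$.

\medskip
{\it Case~(I)}: The place $v$ is infinite.

Embed $\Qb$ in $\C$ by $v$, and let a bar denote complex conjugation, applied to
coefficients in the case of polynomials and series. There is a non-zero
polynomial $F$ over $K$ in variables $(\xi_i,y_i,y_i')_{i\le k}$, of degree less
than $d$ in each $y_i$ and each $y_i'$, such that none of the $d^k$ series
\[
F\Bigl(\bigl(\xi_i,\ Y_{j_i}(\xi_iu),\ \overline{Y}_{j_i}(u'/\xi_i)
\bigr)_{i\le k}\Bigr),\qquad 1\le j_1,\dots,j_k\le d,
\]
has a term of total degree less than $k^2$ in $u,u'$. Indeed, this is a system
of at most $d^kk^4$ linear equations in $d^{2k}$ unknowns over
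$K(\xi_1,\dots,\xi_k)$. The polynomial $F$ depends only on $R$ and $k$.

Consider the curve
\[
Z_\gamma:\qquad R(\xi\gamma,y_1)=0,\qquad
\overline R(\overline\gamma/\xi,y_1')=0,\qquad\xi\ne0.
\]
The two equations define covers of the $\xi$-line. Their branch points in $\C^*$
have modulus $\asymp|\gamma|^{-1}$ and $\asymp|\gamma|$ respectively, so they
are disjoint. The intersection of the two Galois closures is thus unramified
over $\C^*$, and so equals some $\C(\xi^{1/j})$. The first equation is
irreducible over this field, hence over the second Galois closure. Therefore
$Z_\gamma$ is irreducible, of degree $d^2$ over the $\xi$-line.

By B\'ezout's theorem, a non-zero polynomial of bounded degree in $\xi$, and of
degree less than $d$ in $y_1$ and in $y_1'$, has boundedly many zeros on
$Z_\gamma$. The points $(\sigma\zeta,\sigma y,\overline{\sigma y})$ with
$\sigma\in G$ lie on $Z_\gamma$, and their number tends to infinity. Choosing
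$\sigma_1,\dots,\sigma_k\in G$ one after another, we can therefore arrange that
\[
\beta=F\bigl((\sigma_i\zeta,\ \sigma_iy,\ \overline{\sigma_iy})_{i\le k}
\bigr)\ne0.
\]
Its height satisfies~\eqref{eq:beta}.

Let $\iota$ be complex conjugation on $\Kab$. For $\rho\in G$, the element
$\iota\rho\iota$ lies in $G$ and agrees with $\rho$ on $\Kc$. As $G$ is abelian,
$\rho\mapsto\rho^{-1}\iota\rho\iota$ induces a homomorphism from $G$ to
$\Gal(\Kc(y)/\Kc)$. Its kernel has index at most $d$. For $\rho$ in the kernel
we have $\rho(\overline{\sigma_iy})=\overline{\rho\sigma_iy}$ for every $i$. So
$\rho\beta$ is the value of one of our series at $\xi_i=\rho\sigma_i\zeta$,
$u=\gamma$, $u'=\overline\gamma$. Since $|\xi_i|=1$, this
proves~\eqref{eq:beta}.

\medskip
{\it Case~(II)}: The place $v$ is finite.

This time we choose $F\ne0$ in variables $(\xi_i,y_i)_{i\le k}$, of degree less
than $d$ in each $y_i$, such that each of the $d$ series
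$F\bigl((\xi_i,Y_j(\xi_iu))_{i\le k}\bigr)$ is divisible by $u^{k^2}$. This
imposes $dk^2$ equations on $d^k$ unknowns. The curve $R(\xi\gamma,y_1)=0$ is
irreducible, and $[K_v(\zeta):K_v]\to\infty$. As before, we can therefore choose
$\sigma_1,\dots,\sigma_k$, now in the decomposition group of $v$, with
\[
\beta=F\bigl((\sigma_i\zeta,\sigma_iy)_{i\le k}\bigr)\ne0.
\]
For any $\rho\in G$ we have $\rho y=Y_j(\gamma\,\rho\zeta)$ for some $j$. Each
$\sigma_i$ is continuous and commutes with $\rho$, so
$\rho\sigma_iy=Y_j(\gamma\,\rho\sigma_i\zeta)$ with the same $j$. This
proves~\eqref{eq:beta}. \qed

\subsection{Proof of Theorem~\ref{thm:ab} and Corollary~\ref{cor:ab}}

The set $\Psi_X$ is finite by Lemma~\ref{lem:geom}. By Lemma~\ref{lem:rad}, the
group $\Gd\cap\Kab$ lies in $U$ times a group of $S$-units of a finite extension
of $K$. Proposition~\ref{prop:fin}, applied over that extension, shows that the
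smooth $\Gamma$-dependent points in $X(\Kab)$ are covered by finitely many sets
\[
\mathcal P=\{P\in X(\Kab)\text{ smooth}:\ \varphi(P)\in\Gd\}
\]
with $\varphi$ primitive. Fix one that is not empty, and put
$\eta=\eta_\varphi$.

For $P_0\in\mathcal P$, the number $\alpha=\eta(P_0)$ lies in $\Gd$, and
$\eta/\alpha$ is defined over $K(P_0)$ by Lemma~\ref{lem:geom}. So
$\eta(\mathcal P)$ is contained in $\alpha(\Gd\cap\Kab)$, a finite union of
cosets of $U\Gamma$. If $\deg\eta=1$, then $\mathcal P$ is the full preimage of
this union, and we obtain families of the first kind.

Let $\deg\eta\ge2$. Choose a generator of $\Qb(X)$ over $\Qb(\eta)$ that is
integral over $\Qb[\eta]$. By Lemma~\ref{lem:geom}, its minimal polynomial
satisfies the hypotheses of Theorem~\ref{thm:hit}. We apply that theorem over a
large number field, to the group generated by $\Gamma$ and representatives of
the above cosets. It shows that $\eta(\mathcal P)$ meets only finitely many
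cosets of $\Gamma$.

It remains to treat one coset $\alpha\Gamma$, where $\alpha=\eta(P_0)$ for some
$P_0\in\mathcal P$. We use Siegel's theorem as in~\cite{Deb,SS}. Put
$K_1=K(P_0)$ and $g=\eta/\alpha$, and let $N$ be the Galois closure of
$K_1(X)/K(g)$. Define $j$ by $\Qb N\cap F_\varphi=\Qb(g^{1/j})$. Let $\gamma_0$
represent one of the finitely many classes of $\Gamma/\Gamma^j$, and let $t$
satisfy $g=\gamma_0t^j$. Then $\Qb N(t)=\Qb N$ contains no $t^{1/i}$ with $i>1$.

For all but finitely many $t_0\in\Gamma$, the extension $N(t)/K(t)$ is
unramified at $t=t_0$ with full decomposition group. Indeed, suppose that a
proper subgroup occurs infinitely often. Its fixed field is then the function
field of a curve with infinitely many $K$-points at which $t\in\Gamma$. This
curve is geometrically irreducible. By~(D) it has genus zero, and $t$ has a
single zero and a single pole on it. So its function field over $\Qb$ is
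$\Qb(t^{1/i})$ with $i>1$, which is impossible.

For such $t_0$ and a smooth point $P$ with $g(P)=\gamma_0t_0^j$, the extension
$K_1(P)/K$ is therefore abelian if and only if $K_1(X)(t)/K(t)$ is abelian.
Suppose that $\eta^{-1}(\alpha\gamma_0\Gamma^j)$ contains infinitely many points
of $\mathcal P$. Then $K_1(X)(t)/K(t)$ is abelian, so $\varphi\in\Psi_X$.
Moreover all its residue extensions are abelian, so
$\eta^{-1}(\alpha\gamma_0\Gamma^j)$ lies entirely in $\mathcal P$. This proves
the theorem.

In~\eqref{eq:split} the $\gamma_i$ are independent, so a point of $X$ is
dependent exactly when its component in $X_0$ is $\Gamma$-dependent. This gives
the first claim of the corollary, and also finiteness when $\Psi_{X_0}$ is
empty. Conversely, let $\varphi\in\Psi_{X_0}$. For some $j$ and some number
field $L$, the extension $L(X_0)(t)/L(t)$ with $t^j=\eta_\varphi$ is abelian.
Then $\eta_\varphi^{-1}(\Gamma^j)\subseteq X_0(L_{\mathrm{ab}})$, and this set
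is infinite if $r\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:sol}}

If $\varphi\in\Sigma_X$, then $\varphi_X^{-1}(U)$ is an infinite set of
dependent points in $X(\Ksol)$. Hence the following two steps prove both
assertions.

\medskip
{\it Step~(I)}: Showing that finitely many characters suffice.

Suppose that there is an infinite sequence of pairs $(P,x^a)$, with distinct
$P\in X(\Ksol)$, distinct primitive $a$, and $P^a\in U$. Let $M\to\infty$ be the
Euclidean norm of $a$. By~\cite[Theorem~1]{BMZ} we have $\h(P)\ll1$.

We use a weak form of Delsinne's theorem~\cite{Del}: if $\beta_1,\dots,\beta_k$
are multiplicatively independent algebraic numbers, then
\begin{equation}\label{eq:del}
\h(\beta_1)\cdots\h(\beta_k)\gg_k[\Kc(\beta_1,\dots,\beta_k):\Kc]^{-2}.
\end{equation}
The idea of applying such a bound to several conjugates goes back to Amoroso and
David~\cite{AD}; see also~\cite{AM}.

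The orthogonal projection of $\Z^n$ to $a^\perp$ is a lattice of covolume $1/M$.
Its successive minima satisfy $\lambda_1\le\dots\le\lambda_{n-1}\le1$, and their
product is $\asymp1/M$. We may assume that every $\log\lambda_i/\log M$
converges. Let $r\ge1$ be the number of negative limits. Then
$\lambda_r\le M^{-\delta}$ for a fixed $\delta>0$, and
$M\lambda_1\cdots\lambda_r=M^{o(1)}$. Let $b_1,\dots,b_r\in\Z^n$ project to
independent vectors realising these minima. The logarithmic vector of $P$ at
each place lies in $a^\perp$, so
\begin{equation}\label{eq:tiny}
\h(P^{b_i})\ll M^{-\delta}\qquad(1\le i\le r).
\end{equation}

The sublattice of $\Z^n$ spanned by $a,b_1,\dots,b_r$ has covolume $M^{o(1)}$.
So it contains two independent vectors of length $M^{o(1)}$. They define a map
$\pi:X\to\Gm^2$ whose fibres have at most $M^{o(1)}$ points. The image is a
curve of degree $M^{o(1)}$, and it is not a translate of a subgroup. An
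irreducible plane curve of degree $e$ which is not a torsion coset has $O(e^2)$
torsion points, with an absolute constant~\cite{BS}. Applying this to
$\pi(P)^{-1}\pi(X)$, we get
\begin{equation}\label{eq:tors}
\bigl|\{P'\in X:\ (P'/P)^b\in U\text{ for }b=a,b_1,\dots,b_r\}\bigr|
\le M^{o(1)}.
\end{equation}

Let $G=\Gal(\Qb/\Kc)$, and let $\Omega$ be the orbit of $P$. It lies in a fibre
of $x^a$, so $|\Omega|\ll M$. By~(A) we may assume that $P^{b_1}\notin U$. Then
\eqref{eq:del} for one number and~\eqref{eq:tiny} give
$|\Omega|\gg M^{\delta/2}$. Fix an integer $k>10/\delta$. Among the blocks of
the action of $G$ on $\Omega$ that contain $P$, choose a minimal one $B$ with
$|B|\ge M^{1/k}$. Let $B_0$ be a maximal block with $P\in B_0\subsetneq B$, so
that $|B_0|<M^{1/k}$.

The stabiliser $G_B$ of $B$ acts primitively on the translates of $B_0$ in $B$,
through a solvable group. A solvable primitive group of degree $e$ has order at
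most $e^4$, by P\'alfy~\cite{Pal} and Wolf~\cite{Wolf}. So the kernel of this
action has index at most $(|\Omega|/|B|)|B|^4\ll M^4$ in $G$. Its orbits on $B$
have at most $|B_0|$ points. Consequently any $k$ points of $B$ generate a field
of degree $\ll M^4|B_0|^k\le M^5$ over $\Kc$.

Let $V$ be the $\Q$-subspace of $\Qb^*/U$ spanned by the numbers $(P')^{b_i}$
with $P'\in B$ and $i\le r$. Suppose that $\dim V<k$. Finite subgroups of
$\mathrm{GL}_k(\Q)$ have bounded order, so a subgroup of bounded index in $G_B$
acts trivially on $V$. The orbit of $P$ under this subgroup has $\gg M^{1/k}$
points, contrary to~\eqref{eq:tors}. Hence $k$ of the numbers $(P')^{b_i}$ are
multiplicatively independent. Now~\eqref{eq:del} and~\eqref{eq:tiny} give
$M^{-\delta k}\gg M^{-10}$, a contradiction.

\medskip
{\it Step~(II)}: Identifying the characters.

Suppose that a primitive $\varphi$ sends infinitely many points of $X(\Ksol)$
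into $U$. We show that $\varphi\in\Sigma_X$. The function $\eta=\eta_\varphi$
also sends these points into $U$. By Lemma~\ref{lem:geom}, it is therefore
defined over a finite Galois extension $K_1\subseteq\Ksol$ of $K$. Let $N$ be
the Galois closure of $K_1(X)/K_1(\eta)$, and let $K_2$ be its field of
constants. Write $\Qb N\cap F_\varphi=\Qb(\theta)$ with $\theta^j=\eta$. The
cover $\Qb N/\Qb(\theta)$ has group $\cG_\varphi$, and its pull-backs by power
maps are irreducible. Choose a number field $K_3\supseteq K_2$ over which this
cover and its automorphisms are defined.

By~(C), for all but finitely many $\zeta\in U$ the points of $\eta^{-1}(\zeta)$
generate an extension of $K_3(U)$ with group $\cG_\varphi$. This group permutes
them transitively, by Lemma~\ref{lem:geom}. Choose such a $\zeta$, not a branch
point, for which one of these points lies in $X(\Ksol)$. Then all of them do, so
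$\cG_\varphi$ is solvable. The field that they generate over $K_1$ is a residue
field of $N$, so $K_2\subseteq\Ksol$. Thus $\Gal(N/K_1(\eta))$ has a normal
series whose quotients are $\Gal(K_2/K_1)$, a cyclic group and $\cG_\varphi$,
and it is solvable. Since $K_1(\eta)/K(\varphi_X)$ is also solvable by radicals,
$\varphi\in\Sigma_X$. \qed

\section{Possible generalisations and applications}

\begin{rem}[\textit{Values of rational functions}]
Let $f_1,\dots,f_n\in K(t)$ be multiplicatively independent modulo constants,
and let $X$ be the curve that they parametrise. If $\Psi_X$ is empty, then by
Theorem~\ref{thm:ab} the values $f_1(\alpha),\dots,f_n(\alpha)$ are
multiplicatively dependent modulo $\Gamma$ for only finitely many
$\alpha\in\Kab$. The proof of Lemma~\ref{lem:geom} leaves only an explicit
finite list of characters to test for membership in $\Psi_X$. For $\alpha\in K$,
compare~\cite[Theorem~1.1]{Sha}.
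\end{rem}

\begin{rem}[\textit{Effectiveness}]
Step~(II) of Proposition~\ref{prop:fin} relies on Faltings' theorem. Our proof
therefore does not compute the exceptional set in Theorem~\ref{thm:ab}.
\end{rem}

\begin{rem}[\textit{Solvable points modulo $\Gamma$}]
We have not proved the common generalisation of Theorems~\ref{thm:ab}
and~\ref{thm:sol}, which would describe the $\Gamma$-dependent points in
$X(\Ksol)$. This field contains all of $\Gd$, so Lemma~\ref{lem:rad} has no
analogue for it. One would need a version of Theorem~\ref{thm:hit} over $K(\Gd)$
with $\theta$ running through $\Gd$, which is closely related to the open
problem posed in the introduction of~\cite{BBGMOS}.
\end{rem}

\end{document}
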